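\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\id}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Principal Congruence Link Groups: The Special Cases by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Goerner and Reid classified the principal congruence link
complements in $S^3$. Three cases cannot be excluded by homology, and one
of them was settled by a two-hour search for an automatic structure. We
exclude all three by a curvature count on the $2$-sphere. More generally,
we prove without a computer that their list is exhaustive for $d=1,2,3$.
This simplifies only part of the classification: for the other fields, and
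for the existence of the $48$ links, we still rely on their computations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d>0$ be square-free, put $\psi=\sqrt{-d}$, and let $O_d$ be the ring of
integers of $\mathbb{Q}(\psi)$. For a non-zero ideal $I\subset O_d$ of norm
$\Nm(I)$, let $\Gamma(I)$ be the kernel of
$\PSL(2,O_d)\to\SL(2,O_d/I)/\{\pm1\}$. Building on \cite{BR1,BR2,Go}, Baker,
Goerner and Reid proved the following.

\begin{theorem}[\cite{BGR1,BGR2}]\label{main}
The quotient $\HH^3/\Gamma(I)$ is a link complement in $S^3$ if and only if
$I$ or $\bar I$ is one of these $48$ ideals:
\begin{enumerate}
\item $d=1$: $\id{2}$, $\id{2+i}$, $\id{2+2i}$, $\id{3}$, $\id{3+i}$,
$\id{3+2i}$, $\id{4+i}$.
\item $d=2$: $\id{1+\psi}$, $\id{2}$, $\id{2+\psi}$, $\id{1+2\psi}$,
$\id{3+\psi}$.
\item $d=3$: $\id{2}$, $\id{3}$, $\id{\frac{5+\psi}2}$, $\id{3+\psi}$,
$\id{\frac{7+\psi}2}$, $\id{4+\psi}$, $\id{\frac{9+\psi}2}$.
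\item $d=5$: $\id{3,1+\psi}$.
\item $d=7$: $\id{\frac{1+\psi}2}$, $\id{2}$, $\id{\frac{3+\psi}2}$,
$\id{\psi}$, $\id{1+\psi}$, $\id{\frac{5+\psi}2}$, $\id{2+\psi}$,
$\id{\frac{7+\psi}2}$, $\id{\frac{1+3\psi}2}$.
\item $d=11$: $\id{\frac{1+\psi}2}$, $\id{\frac{3+\psi}2}$,
$\id{\frac{5+\psi}2}$.
\item $d=15$: $\id{2,\frac{1+\psi}2}$, $\id{3,\frac{3+\psi}2}$,
$\id{\frac{1+\psi}2}$, $\id{5,\frac{5+\psi}2}$, $\id{\frac{3+\psi}2}$.
\item $d=19$: $\id{\frac{1+\psi}2}$.
\item $d=23$: $\id{2,\frac{1+\psi}2}$, $\id{3,\frac{1+\psi}2}$,
$\id{4,\frac{3+\psi}2}$.
\item $d=31$: $\id{2,\frac{1+\psi}2}$, $\id{4,\frac{1+\psi}2}$,
$\id{5,\frac{3+\psi}2}$.
\item $d=47$: $\id{2,\frac{1+\psi}2}$, $\id{3,\frac{1+\psi}2}$,
$\id{4,\frac{1+\psi}2}$.
\item $d=71$: $\id{2,\frac{1+\psi}2}$.
\end{enumerate}
\end{theorem}

After a reduction to finitely many ideals, their proof has three
computational parts. Dehn fillings certify the $48$ links. Homology
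calculations exclude almost all other ideals. This leaves
\[
(1,\id{4+3i}),\qquad (2,\id{1+3\psi}),\qquad (3,\id{\tfrac{11+\psi}2}),
\]
where homology gives no obstruction. In \cite[\S3]{BGR2} the first and last
of these are handled by subgroup searches in GAP, and the second by
computing an automatic structure with MAF.

We remove the third part entirely. In the three fields where it was needed,
we also remove the second part and the appeal to the $6$-Theorem.

\begin{theorem}\label{hand}
Let $d\in\{1,2,3\}$, and suppose that neither $I$ nor $\bar I$ is listed in
Theorem~\ref{main}. Then $\Gamma(I)$ has torsion or is not generated by
parabolic elements. In particular, $\HH^3/\Gamma(I)$ is not a link
complement in $S^3$.
\end{theorem}

Most ideals, including the three special ones, are covered by a stronger
statement. Let $B(I)$ be the quotient of $\PSL(2,O_d)$ by the subgroup
generated by the parabolic elements of $\Gamma(I)$.

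\begin{theorem}\label{infinite}
The group $B(I)$ is infinite if $d\in\{1,3\}$ and $\Nm(I)\geq25$, or if
$d=2$ and $\Nm(I)\geq18$.
\end{theorem}

The proofs of Theorems~\ref{hand} and~\ref{infinite} use no computer and no
result of \cite{BGR1,BGR2}. They replace the $31$ exclusions tabulated for
$d=1,2,3$ in \cite{BGR2}. \emph{We fall short of an independent proof of all
of Theorem~\ref{main}.} The exclusions for $d\geq5$ and the existence of the
links are quoted, as set out in Section~\ref{sec:end}.

The method is to cone off the cusps and show that the resulting complex
contains no essential sphere. A least-area sphere may have positively curved
vertices, so a direct count fails when $d=1,2$. The observation that repairs
it is Lemma~\ref{direction}: an edge between a triangle and a square has
opposite handedness at its two ends. This directs the edge, and curvature
can be moved along it.

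The closest earlier work is \cite{Go}. It contains both theorems for
$d=1,3$, proved by a combinatorial argument for large levels and by computer
for the rest. Counting the curvature of a punctured sphere is the idea of
the $6$-Theorem \cite{Ag,La}, and our argument for $d=3$ is the usual one
for locally $6$-large complexes \cite{JS}. Redistributing curvature in
diagrams is a standard technique; see \cite{ET,Holt}. The Coxeter quotients
and the Hermitian form in Section~\ref{sec:small} follow the treatment of
locally toroidal polytopes in \cite{MS}. We know of no earlier proof by hand
for $(2,\id{1+3\psi})$.

\section{Notation and preliminaries}\label{sec:prelim}

Until Section~\ref{sec:end} we take $d\in\{1,2,3\}$ and write
$G=\PSL(2,O_d)$. Let $N(I)$ be the normal closure in $G$ of the translations
$z\mapsto z+x$ with $x\in I$. As $O_d$ has class number one, $N(I)$ is the
subgroup generated by the parabolic elements of $\Gamma(I)$, and
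$B(I)=G/N(I)$. A hyperbolic link group is generated by meridians, which are
parabolic. So $\Gamma(I)$ is not a link group if $N(I)\neq\Gamma(I)$.

Replacing $I$ by $\bar I$ if necessary, we assume that $I=\id{k+mi}$ with
$k\geq m\geq0$ when $d=1$, and that $I=\id{k+m\psi}$ with $k,m\geq0$ when
$d=2$.

We use two classical descriptions of $G$.

\subsection{Presentations}
Put $a(z)=-1/z$ and $t(z)=z+1$. For $d=1,2$ put $u(z)=z+\psi$, and for $d=1$
put $\ell(z)=-z$. Swan \cite{Sw} showed that
\begin{align*}
\PSL(2,O_1)&=\langle a,\ell,t,u\mid
\ell^2,(t\ell)^2,(u\ell)^2,[t,u],a^2,(a\ell)^2,(ta)^3,(ua\ell)^3\rangle,\\
\PSL(2,O_2)&=\langle a,t,u\mid [t,u],a^2,(ta)^3,(au^{-1}au)^2\rangle,
\end{align*}
and that $\PSL(2,O_3)$ is generated by $a$, $t$ and
$\ell(z)=e^{2\pi i/3}z$.

\subsection{Tessellations}
The group $G$ preserves a tessellation of $\HH^3$ by ideal octahedra
($d=1$), cuboctahedra ($d=2$) or tetrahedra ($d=3$), all with regular faces
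\cite{Ha,Cr}. The edges are the $G$-images of the geodesic $(0,\infty)$.
Seen from $\infty$, the polyhedra give a tiling of $\C$ with vertex set
$O_d$. The tiles are unit squares, rectangles with sides $1$ and $\psi$, and
unit triangles respectively. A side of length $1$ is the corner of a
triangular face, and a side of length $\sqrt2$ is the corner of a square
face. In a polyhedron with a vertex at $\infty$, every other vertex is a
fraction whose denominator has absolute value at most $2$.

\section{Cases of large norm}\label{sec:large}

In this section $I$ satisfies the hypothesis of Theorem~\ref{infinite}, with
$I\neq\id5$, and with $I\neq\id{3\psi}$ if $d=2$. We prove that $B(I)$ is
infinite.

\subsection{Minimal diagrams}

The group $\Gamma(I)$ is torsion-free, because its traces are $\pm2$ modulo
$I$ and $1,2,3\notin I$. Let $X$ be the finite cell complex obtained from
the tessellated manifold $\HH^3/\Gamma(I)$ by adding a vertex at each cusp.
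The link of each vertex is the tiled torus $\C/I$, with coordinate defined
up to translation and multiplication by a unit.

Every point of the orbit $\Gamma(I)\infty$ has denominator in $I$. So
distinct vertices of a polyhedron are inequivalent under $\Gamma(I)$. Since
no non-trivial element of $\Gamma(I)$ fixes two cusps, each closed
polyhedron embeds in $X$.

\begin{lemma}\label{pi2}
If $B(I)$ is finite, then $\pi_2(X)\neq0$.
\end{lemma}

\begin{proof}
Van Kampen's theorem gives $\pi_1(X)=\Gamma(I)/N(I)$, so the universal cover
$\tilde X$ is a finite complex. The cusped manifold has Euler characteristic
zero, so $\chi(X)$ is the number of cusps, which is at least $4$. Hence
$1+b_2(\tilde X)-b_3(\tilde X)\geq4$, and $\pi_2(X)=H_2(\tilde X)\neq0$.
\end{proof}

From now on we suppose that $\pi_2(X)\neq0$ and seek a contradiction.

A \emph{diagram} is a cell decomposition $D$ of $S^2$, together with a map
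to $X$ taking each open cell homeomorphically onto an open cell. We use the
spherical form of van Kampen's lemma (see \cite{BP} for the dual language of
pictures). It says that $\pi_2(X)$ is generated as a $\pi_1(X)$-module by
diagrams. Moreover, suppose a map $S^2\to X$ takes $n$ disjoint open discs
homeomorphically onto $2$-cells and everything else into the $1$-skeleton.
Then its class is a sum of translates of diagrams with at most $n$ faces in
total. So there is an essential diagram with the fewest faces. We call such
a diagram \emph{minimal}, and fix one, $D$.

The corners around a vertex $v$ of $D$ trace a closed path in $\C/I$. Lift
it to $\C$, and call its successive edge vectors the \emph{steps} at $v$.
They form a cyclic sequence whose \emph{sum} $x=x(v)$ lies in $I$. Let
$h=h(v)$ and $s=s(v)$ be the numbers of triangular and square corners at
$v$. For any decomposition of $S^2$ into triangles and squares, Euler's
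formula reads
\begin{equation}\label{euler}
\sum_v\,(12-2h-3s)=24.
\end{equation}

\begin{lemma}\label{minimal}
In a minimal diagram:
\begin{enumerate}
\item[(a)] no step is followed by its negative;
\item[(b)] no open disc made of cells is mapped homeomorphically onto a part
of the boundary of a polyhedron containing more than half of its faces.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, two adjacent faces cancel. If (b) fails, push the disc across
the polyhedron. Either homotopy lowers the number of faces.
\end{proof}

We will also use the fact that the turning angles of a closed plane polygon
have absolute values summing to at least $360^\circ$.

\subsection{The case $d=3$}

Here $s=0$, so by \eqref{euler} some vertex has $h\leq5$. Its sum satisfies
$|x|\leq5$. As $\Nm(I)\geq25$ and $I\neq\id5$, this forces $x=0$.

Among all minimal diagrams and all their vertices with $x=0$, choose one
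with $h$ least. Then $3\leq h\leq5$, so the path makes a turn of $120^\circ$
somewhere. The two triangles at that turn are faces of one tetrahedron.
Replace them by its other two faces. The new diagram is again minimal, and
the vertex still has sum $0$ but has smaller degree. This is a
contradiction.

\subsection{Directing the edges}

Now let $d=1$ or $2$. Consider an edge between a triangle and a square.
(For $d=1$, the squares will be equatorial squares of the octahedra.) At
each end of the edge there are two consecutive steps, $\tau$ from the
triangle and $\sigma$ from the square. Call this end \emph{positive} if
$\operatorname{Im}(\sigma/\tau)>0$, and \emph{negative} otherwise. The sign
does not change if we multiply the steps by a unit or reverse the path.

\begin{lemma}\label{direction}
Every edge between a triangle and a square has one positive and one negative
end.
\end{lemma}

\begin{proof}
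Lift the edge to $(0,\infty)$. The triangle has vertices
$\infty,0,\varepsilon$ with $|\varepsilon|=1$. The square has vertices
$\infty,0,\delta/2,\delta$ with $|\delta|^2=2$. The reflection
$z\mapsto1/\bar z$ preserves both faces and exchanges the ends of the edge.
So the configuration at one end is the mirror image of that at the other.
\end{proof}

We direct each such edge from its positive end to its negative end. All
other edges remain undirected.

\subsection{The case $d=1$}

Call a vertex of $D$ an \emph{apex} if its path goes once around a single
tile. The star of an apex is half of an octahedron $P$. By
Lemma~\ref{minimal}, a triangle attached to this star along a boundary edge
does not lie on $P$. In particular no two apexes are adjacent, so their
stars share no triangle.

Replace the star of each apex by the equatorial square with the same
boundary. At a corner of this square, two sides of a tile are replaced by
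its diagonal, and the neighbouring steps do not run along that tile. In the
new decomposition of $S^2$, therefore:
\begin{itemize}
\item the steps are $\pm1,\pm i$ for triangles and $\pm1\pm i$ for squares;
\item the path turns by $45^\circ$ between a triangle and a square, and by
at most $90^\circ$ elsewhere;
\item no apex remains.
\end{itemize}

Let $p$ and $n$ count the positive and negative edge-ends at a vertex, and
put
\[
w=2h+3s+\tfrac12(p-n).
\]
By Lemma~\ref{direction} and \eqref{euler}, $\sum_v(12-w)=24$. We get a
contradiction by showing that $w\geq12$ at every vertex. Since $n\leq2s$ and
$n\leq2h$, we have $w\geq2(h+s)$ and $w\geq3s$. So we may assume that
$h+s\leq5$ and $s\leq3$.

Suppose $x=0$. Then $h$ is even. If all steps were of one kind, the path
would backtrack or go around a tile, so both kinds occur. To turn through
$360^\circ$, the path must then have five steps and $p+n=2$. If
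$(h,s)=(2,3)$, then $w\geq13-1$. The case $(h,s)=(4,1)$ cannot occur.
Indeed, if the diagonal step is $1+i$, each of its neighbours is $1$ or $i$,
and the other two steps cannot cancel these three.

Suppose $x\neq0$. Its coordinates have absolute values at most $5$, summing
to at most $h+2s\leq8$. Thus $|x|^2\leq34<2\Nm(I)$, so $x$ generates $I$.
After multiplying by a unit, $x$ is one of $5+i$, $5+2i$, $5+3i$, $4+3i$,
$4+4i$. In the first three cases there are five steps, each with real part
$1$. In the last two, parity gives $h+2s=\operatorname{Re}x+\operatorname{Im}x$,
so each step is $1$, $i$ or $\sigma=1+i$. Up to the order of the steps, the
possibilities are these:
\[
\begin{array}{c|l|c|l}
x&\text{steps}&2h+3s&\text{signs}\\ \hline
5+i&1,1,1,1,\sigma&11&p=2,\ n=0\\
5+i&1,1,\sigma,\sigma,\bar\sigma&13&n\leq2\\
5+2i&1,1,1,\sigma,\sigma&12&n=0\\
5+3i&1,1,\sigma,\sigma,\sigma&13&n=0\\
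4+3i&1,\sigma,\sigma,\sigma&11&p=2,\ n=0\\
4+3i&1,1,i,\sigma,\sigma&12&p\geq n\\
4+4i&1,i,\sigma,\sigma,\sigma&13&n\leq2
\end{array}
\]
The last column holds because negative ends occur only next to the step $i$
or $\bar\sigma$. In the sixth row, note also that $p+n$ is even and
$p\geq1$. In every row $w\geq12$.

\subsection{The case $d=2$}

The steps are $\pm1$ for triangles and $\pm\psi$ for squares. We single out
three types of vertex by their paths, up to an overall sign.
\begin{itemize}
\item \emph{Type A}: the boundary of one tile. All four edges are directed.
\item \emph{Type R}: the boundary of a rectangle with sides $2$ and $\psi$.
\item \emph{Type C}: the path $(1,\psi,\psi,\psi)$ if $I=\id{1+3\psi}$, or
the path $(1,1,1,1,\psi)$ if $I=\id{4+\psi}$. Other ideals have no vertices
of this type.
\end{itemize}
At a vertex of type A or R, each square corner has one incoming and one
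outgoing edge. A vertex of type C has exactly two directed edges, both
outgoing. They bound a triangular corner if $I=\id{1+3\psi}$, and a square
corner if $I=\id{4+\psi}$. At a vertex of type R, no triangular corner has
two directed edges.

\begin{lemma}\label{faces}
\begin{enumerate}
\item[(a)] If a triangle has two vertices of type A, then at its third
vertex one of its edges is incoming and the other is outgoing.
\item[(b)] A square has at most two vertices of type A.
\end{enumerate}
\end{lemma}

\begin{proof}
A triangle and a square with a common edge lie on a unique cuboctahedron. So
the stars of adjacent vertices of type A lie on the same cuboctahedron.

In (a), the path at the third vertex therefore runs along three consecutive
sides of a tile, with steps $\sigma,\tau,-\sigma$. The two signs are
opposite.

In (b), the stars of three such vertices would cover the square, its four
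neighbouring triangles and three more squares. This is $8$ of the $14$
faces, contrary to Lemma~\ref{minimal}(b).
\end{proof}

The summand in \eqref{euler} is $2$ at a vertex of type A and $1$ at a
vertex of type C. We represent these units by \emph{tokens} and move them as
follows. Each token stays on the boundary of one square.
\begin{enumerate}
\item A vertex of type A sends one token along the outgoing edge of each of
its two squares.
\item A vertex of type C sends its token along an outgoing edge, if possible
one that does not end at a vertex of type A.
\item A token that reaches a vertex of type A continues along the outgoing
edge of its square. It stops at the first vertex of any other type.
\end{enumerate}
No token arrives at a vertex of type C. By Lemma~\ref{faces}(a), a token
from a vertex of type C enters a vertex of type A only if $I=\id{4+\psi}$,
and then both its neighbours on the square have type A. By
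Lemma~\ref{faces}(b), it follows that at most two tokens reach a vertex $v$
along the same edge. Two do so only when the vertices of the square are, in
cyclic order,
\[
\text{(i)}\ \ \mathrm A\to\mathrm A\to v,\ v';
\qquad\text{or}\qquad
\text{(ii)}\ \ \mathrm C\to\mathrm A\to v\leftarrow\mathrm A
\ \text{ with } I=\id{4+\psi}.
\]
In (ii), $v$ is not of type R. We add one last rule.
\begin{enumerate}
\item[(4)] If $v$ has type R in (i), one of the two tokens moves on along
the edge $v\to v'$.
\end{enumerate}
Here $v'$ is not of type A, by Lemma~\ref{faces}(b). It is not of type C,
since it has an incoming edge. So this square carries only these two tokens.

Say that an edge \emph{delivers} a token if it is the last edge of the
token's route. An edge that delivers anything starts at a vertex of type A,
C or R. It delivers at most two tokens, and two only if it starts at a
vertex of type A.

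\begin{lemma}\label{load}
Let $v$ be a vertex not of type A or C, and let $\lambda$ be the number of
tokens that end at $v$.
\begin{enumerate}
\item[(a)] The two edges of a triangular corner at $v$ together deliver at
most $3$ tokens to $v$, and at most $2$ unless $I=\id{1+3\psi}$.
\item[(b)] The two edges of a square corner at $v$ together deliver at most
$3$ tokens to $v$, and at most $2$ unless $I=\id{4+\psi}$.
\item[(c)] If $v$ has type R, then $\lambda\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose they deliver at least $3$. Then both edges are incoming, and one
starts at a vertex of type A. By Lemma~\ref{faces}(a), the other starts at a
vertex $y$ of type C or R, and so delivers just one token. Both edges of the
triangle at $y$ are directed. Hence $y$ has type C and $I=\id{1+3\psi}$.

(b) Each of the other three vertices contributes at most one token to the
square. Suppose that three tokens end at $v$ and that $I\neq\id{4+\psi}$.
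Two of them arrive together, so we are in configuration (i), and $v'$ has
type C. Both edges of the square at $v'$ are directed: one ends at a vertex
of type A, and the other delivers a token. This is impossible for
$I\neq\id{4+\psi}$.

(c) There are two incoming edges, and by rule (4) each delivers at most one
token.
\end{proof}

Put $w=2h+3s-\lambda$. Summing over the vertices not of type A or C,
equation \eqref{euler} becomes $\sum(12-w)=24$. Again we get a contradiction
by showing that $w\geq12$ at each of them.

Every token arrives between a triangular corner and a square corner, so
$\lambda\leq3s$ and $\lambda\leq3h$. Thus $w\geq2h$ and $w\geq3s-h$, and we
may assume that $h,s\leq5$. Write the sum of the steps as $x=k+m\psi$.

\smallskip
\emph{Case 1: $x=0$.} Both $h$ and $s$ are even, and both are non-zero as
there is no backtracking. The pair $(h,s)=(2,2)$ is type A. The pair $(4,2)$
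is type R, where $w\geq14-2$. For $(2,4)$ the path is a rectangle and there
are two incoming edges, so $w\geq16-4$. For $(4,4)$, one of
Lemma~\ref{load}(a) and (b) gives $\lambda\leq8$, so $w\geq20-8$.

\smallskip
\emph{Case 2: $x\neq0$ and $km\geq0$.} We may take $k,m\geq0$. Let $b$ be
the number of \emph{backward} steps, that is, steps equal to $-1$ or
$-\psi$. Each backward step is balanced by a forward one, so
$2h+3s\geq2k+3m+4b$. Every negative end is next to a backward step, so
$\lambda\leq3b$ by Lemma~\ref{load}. Hence
\[
w\geq2k+3m+b.
\]
This suffices unless $2k+3m\leq11$. In that case $|x|^2\geq18$ leaves only
$x=5$, $3\psi$, $1+3\psi$ or $4+\psi$, and $x$ generates $I$. The first two
have been excluded. For the last two, $2k+3m=11$, and $b\geq1$ because $v$
is not of type C.

\smallskip
\emph{Case 3: $km<0$.} Suppose first that $I=\id{1+3\psi}$, so that
$k+6m\equiv0\pmod{19}$. Since $|k|,|m|\leq5$, we get $x=\pm(-5+4\psi)$.
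Lemma~\ref{load}(b) then gives $w\geq2h+s\geq14$.

For any other $I$, Lemma~\ref{load}(a) gives $w\geq3s$, so it is enough to
rule out $s\leq3$. If $s\leq3$, then $|x|^2\leq25+18=43$. By our
normalisation of $I$, the element $x$ is not a generator, so
$2\Nm(I)\leq43$. No ideal has norm $20$ or $21$, so $I=\id{4+\psi}$ and
$x=\pm\psi(4+\psi)=\pm(-2+4\psi)$. This needs $s\geq4$.

\smallskip
Thus $\pi_2(X)=0$ for each of $d=1,2,3$, and $B(I)$ is infinite by
Lemma~\ref{pi2}.

\section{Cases of small norm}\label{sec:small}

Apart from those listed in Theorem~\ref{main}, the ideals not covered by
Section~\ref{sec:large} have the following generators, up to conjugation.
\[
\begin{array}{c|l|l}
d&\Gamma(I)\text{ has torsion}&\text{treated below}\\ \hline
1&1,\ 1+i&4,\ 5,\ 3+3i,\ 4+2i\\
2&1,\ \psi&2\psi,\ 3,\ 4,\ 3\psi,\ 5,\ 2+2\psi,\ 3+2\psi\\
3&1,\ \psi&4,\ 5
\end{array}
\]
In the middle column, $\Gamma(I)$ contains $\ell$ if $d=1,3$, and the
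involution $au^{-1}au$ if $d=2$. For each ideal in the last column we give
an action of $G$ in which the translations by $I$ act trivially but
$\Gamma(I)$ does not. We use the elementary inclusion
\begin{equation}\label{comm}
[\Gamma(J),\Gamma(J')]\subset\Gamma(JJ').
\end{equation}

\subsection{Reflection groups}

\begin{lemma}\label{coxeter}
The group $B(I)$ is infinite for $d=1$ and $I=\id4,\id5$, and for $d=2$ and
$I=\id{2\psi},\id3,\id4,\id{3\psi},\id5$.
\end{lemma}

\begin{proof}
The region above the unit hemisphere and over the rectangle
$[0,\frac12]\times[0,\frac{\sqrt d}2]$ is a Coxeter polyhedron. Its
reflection group $W$ is generated by the maps taking $z$ to
\[
-\bar z,\qquad 1-\bar z,\qquad 1/\bar z,\qquad \bar z+\psi,\qquad \bar z.
\]
In this order they form the linear Coxeter diagram $[\infty,3,q,\infty]$,
where $q=3$ for $d=1$ and $q=4$ for $d=2$. The group $W$ contains the
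generators of $G$, so it contains $G$ with finite index. The first two
reflections have product $t^{\pm1}$, and the last two have product
$u^{\pm1}$.

If $I=k\Z+m\psi\Z$, it follows that $B(I)$ maps onto a subgroup of finite
index in the Coxeter group $[k,3,q,m]$. For our ideals these groups are
\begin{gather*}
[4,3,3,4],\quad[5,3,3,5],\\
[4,3,4,2],\quad[3,3,4,3],\quad[4,3,4,4],\quad[6,3,4,3],\quad[5,3,4,5].
\end{gather*}
None is finite.
\end{proof}

\begin{lemma}\label{hermitian}
Let $d=3$. Then $B(\id5)$ is infinite, and $N(\id4)\neq\Gamma(\id4)$.
\end{lemma}

\begin{proof}
Let $r_0,\dots,r_3$ be the reflections taking $z$ to $1/\bar z$,
$1-\bar z$, $e^{i\pi/3}\bar z$ and $e^{-i\pi/3}\bar z$. They generate the
group $W$ of a Coxeter tetrahedron. The products $r_0r_2$ and $r_0r_3$ have
order $2$, and the other products of two generators have order $3$. We have
\[
t=r_1\cdot r_2r_3r_2,\qquad a=r_0\cdot r_2r_3r_2,\qquad \ell=r_2r_3,
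\]
so $G$ has finite index in $W$. Also $N(\id n)$ is the normal closure of
$t^n$ in $G$.

Let $n\in\{4,5\}$ and $\zeta=e^{2\pi i/n}$. Define a Hermitian form on
$\C^4$, linear in the first variable, by $(e_j,e_j)=2$,
$(e_0,e_2)=(e_0,e_3)=0$ and
\[
(e_0,e_1)=(e_1,e_2)=(e_2,e_3)=-1,\qquad (e_3,e_1)=-\zeta.
\]
The reflections $z\mapsto z-(z,e_j)e_j$ satisfy the Coxeter relations, so
they define a representation $\rho$ of $W$. The element $\rho(t)$ is the
product of the reflections in $e_1$ and $e_2+e_3$, and
$|(e_2+e_3,e_1)|=2\cos(\pi/n)$. So $\rho(t)$ has order $n$, and $\rho$ kills
$N(\id n)$.

The form has determinant $1-4\cos(2\pi/n)$. For $n=5$ this is negative, so
the form is non-degenerate and indefinite. The Coxeter diagram is connected,
so $\rho$ is irreducible. The non-zero invariant Hermitian forms of a finite
irreducible group are definite. Hence $\rho(W)$ and $\rho(G)$ are infinite.

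Now let $n=4$. Then $\rho(t^2)$ is $-1$ on the plane $\Pi$ spanned by $e_1$
and $e_2+e_3$, and is $1$ on $\Pi^\perp$. The element
$t'=r_2\cdot r_1r_3r_1$ is also a translation by a unit, so
$g=r_0(t')^2r_0$ lies in $\Gamma(\id2)$. In the same way, $\rho(g)$ is an
involution whose $(-1)$-eigenspace $\Pi'$ is spanned by $e_2$ and
$e_3+\zeta e_1+\zeta e_0$.

Suppose that $\rho(t^2)$ commutes with $\rho(g)$. Then it preserves $\Pi'$.
It also preserves the span of $e_1,e_2,e_3$, which meets $\Pi'$ in $\C e_2$.
But $e_2$ lies in neither $\Pi$ nor $\Pi^\perp$, so it is not an eigenvector
of $\rho(t^2)$. Therefore $\rho([t^2,g])\neq1$, whereas
$[t^2,g]\in\Gamma(\id4)$ by \eqref{comm}.
\end{proof}

\subsection{Affine and permutation actions}

\begin{lemma}\label{affine}
We have $N(I)\neq\Gamma(I)$ for $(1,\id{3+3i})$, $(1,\id{4+2i})$,
$(2,\id{2+2\psi})$ and $(2,\id{3+2\psi})$.
\end{lemma}

\begin{proof}
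\emph{The case $(1,\id{3+3i})$.} Identify permutations with their matrices
on $\mathbb{R}^6$, and let $v=(1,1,-2,1,1,-2)$. Put
\[
t=-(123)(456),\qquad u=-(123)(465),\qquad \ell=(12)(45),
\]
and let $a$ be the affine map $z\mapsto-(14)(25)z+v$. The relations that do
not involve $a$ are immediate. The maps $a$ and $a\ell$ are involutions,
because $(14)(25)$ and $(15)(24)$ fix $v$. The linear parts of $ta$ and
$ua\ell$ are $(153)(264)$ and $(143)(265)$. The entries of $v$ sum to zero
over each of these cycles, so both maps have order $3$.

Thus $G$ acts, and $t^6$ and $t^3u^3$ act trivially. These two elements
generate the translations by $I$. Finally, $t^3$ and $at^3a$ are the point
reflections in $0$ and $v$, so their product has infinite order.

\smallskip
\emph{The case $(1,\id{4+2i})$.} Let $G$ act on $\F_4^2$ through
$\PSL(2,O_1/\id{2+i})\cong\SL(2,4)$. Elements of order $3$ or $5$ in this
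group fix no non-zero vector. Define a homomorphism
$\varphi\colon G\to E=(\Z/2)^2$ by
\[
\varphi(a)=\varphi(t)=(1,0),\qquad\varphi(\ell)=(0,1),\qquad\varphi(u)=(1,1).
\]
Then $G$ acts linearly on the functions $f\colon E\to\F_4^2$ by
$(g\cdot f)(e)=g\,f(e+\varphi(g))$. The four-group $\langle a,\ell\rangle$
maps isomorphically onto $E$. Choose $y\in\F_4^2$ with $ay\neq y$, and
define a function $v$ by $v(\varphi(g))=gy$ for $g\in\langle a,\ell\rangle$.
Both $a$ and $\ell$ fix $v$.

Change the action of $a$ to $f\mapsto a\cdot f+v$, and keep the actions of
$t,u,\ell$. Then $a$ and $a\ell$ are still involutions. The linear parts of
$ta$ and $ua\ell$ have order $3$ and fix no non-zero vector, so these maps
still have order $3$. We obtain an action of $G$ in which the translations
by $I$ act trivially.

Now $t^2$ fixes only $0$, so $at^2a$ fixes only $v$. But $t^5$ moves $v$,
since $(t^5\cdot v)(0)=ay\neq y=v(0)$. Hence $[t^5,at^2a]$ acts
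non-trivially. It lies in $\Gamma(I)$ by \eqref{comm}.

\smallskip
\emph{The case $(2,\id{2+2\psi})$.} Let $\theta\in\F_4$ have order $3$. On
the ring $\F_4[\delta]/(\delta^2)$ put
\[
t(z)=\theta z,\qquad u(z)=\theta^2(1+\delta)z,\qquad a(z)=z+1.
\]
Here $ta$ has order $3$, and $au^{-1}au$ is a translation, so it squares to
the identity. Thus $G$ acts. The elements $t^6$ and $t^2u^2$ generate the
translations by $I$ and act trivially. The map $au^2a$ fixes only $1$, and
$u^3$ moves $1$ to $1+\delta$. Hence $[u^3,au^2a]$ acts non-trivially. It
lies in $\Gamma(I)$ by \eqref{comm}, since $u^3\in\Gamma(\id{1+\psi})$ and
$au^2a\in\Gamma(\id2)$.

\smallskip
\emph{The case $(2,\id{3+2\psi})$.} Here $O_2/I=\F_{17}$ and $\psi\equiv7$.
So $G$ acts on $\mathrm P^1(\F_{17})$, with $u(z)=z+7$. Let $\epsilon$ be
the indicator function of
\[
S=\{2,4,5,7,8,9,10,12,13,15\}.
\]
Lift the generators to $\mathrm P^1(\F_{17})\times\Z/2$ by letting $t$ and
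$u$ fix the second coordinate and putting $a(z,j)=(-1/z,\,j+\epsilon(z))$.

A relator acts trivially if, from each starting point, the list of points to
which $a$ is applied has an even number of entries in $S$. For $a^2$ this
holds because $S$ is $a$-invariant. For $(ta)^3$ the lists are the rotations
of
\[
(\infty,1,0),\ (2,9,16),\ (3,12,8),\ (4,5,11),\ (6,15,10),\ (7,13,14).
\]
For $(au^{-1}au)^2$ they are, up to rotation by two places,
\begin{gather*}
(0,\infty,7,5),\ (1,9,5,3),\ (2,1,6,7),\ (3,4,11,13),\ (4,14,13,6),\\
(8,12,14,16),\ (9,8,9,8),\ (10,15,16,11),\ (12,0,\infty,10),\ (15,2,15,2).
\end{gather*}
All the counts are even. So $G$ acts, and the translations by $I$ act
trivially.

Suppose that the action factored through $\PSL(2,17)$. The upper triangular
subgroup would act on the two points over $\infty$ by a homomorphism to
$\Z/2$ that kills $t$. The element $g=at^9at^2a$ is upper triangular modulo
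$17$, with diagonal $\pm(2,9)$. Since $2=6^2$ in $\F_{17}$, it is a square
times a power of $t$, so it would fix $(\infty,0)$. In fact $g$ applies $a$
at the points $\infty,2,0$, and so takes $(\infty,0)$ to $(\infty,1)$.
\end{proof}

\section{Proofs of the theorems}\label{sec:end}

Section~\ref{sec:large} proves Theorem~\ref{infinite} except for $I=\id5$
and $(2,\id{3\psi})$. These are covered by Lemmas~\ref{coxeter}
and~\ref{hermitian}. Theorem~\ref{hand} follows from
Theorem~\ref{infinite}, the table in Section~\ref{sec:small}, and
Lemmas~\ref{coxeter}--\ref{affine}.

To obtain Theorem~\ref{main}, one needs three further statements, which we
quote and do not reprove.
\begin{enumerate}
\item If $\HH^3/\Gamma(I)$ is a link complement, then
\[
d\in\{1,2,3,5,6,7,11,15,19,23,31,39,47,71\}.
\]
This follows from the solution of the cuspidal cohomology problem,
completed in \cite{Vo}.
\item For the eleven values $d\geq5$ in this set, no ideal outside the list
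and its conjugates gives a link complement. The reduction to finitely many
ideals is \cite[Theorem~2.2]{BGR1}. Each of those has torsion or is excluded
by a homology computation \cite[\S\S5, 7]{BGR2}.
\item Each of the $48$ listed manifolds has a simply connected closed Dehn
filling \cite[\S6]{BGR2}. It is therefore a link complement in $S^3$, by
Perelman's theorem.
\end{enumerate}
Statements (1) and (2), together with Theorem~\ref{hand}, show that the list
is exhaustive, and (3) gives the converse. Statements (2) and (3) are
substantial and still depend on a computer. The resulting proof uses none of
the GAP or MAF calculations of \cite[\S3]{BGR2}, and no homology calculation
for $d\leq3$.

\end{document}
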